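\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[BiHom-Lie brackets and first integrals]{Polynomial BiHom-Lie brackets and first integrals of the BiHom--Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the BiHom-Lie brackets on $\gl(V)$, $n=\dim V\ge3$, that have structure maps $\Ad_\psi,\Ad_\phi$ and are built from Laurent polynomials in the commuting matrices $\psi,\phi$. They are parametrized by a single Laurent polynomial $P$, and the brackets of Gai, Li, Sun, Wang and Zhu correspond to monomials. We then study the Toda equation written with such a bracket, for invertible $P$. For all values of the parameters, it is isospectral up to constant matrix factors if and only if $\phi$ is scalar. For $n\ge4$ and all parameters near the identity, we determine its analytic first integrals: they are the spectral invariants of $PL$ if $\phi$ is scalar, and only the functions of $\tr(PL)$ otherwise. The latter conclusion persists, outside a countable set, along every analytic deformation with non-scalar $\phi$, and it applies in every dimension to the rotation and hyperbolic families. In particular, it excludes analytic Miura transformations to the Toda equation. Examples show that the bounds on $n$ are sharp.
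\end{abstract}

\maketitle

\section{Introduction}

The finite nonperiodic Toda lattice owes its conserved quantities to Flaschka's Lax form $\dot L=[B(L),L]$~\cite{F}. The same equation makes sense for arbitrary square matrices, where it is still isospectral and can be solved by matrix factorization~\cite{Sy,KY}. Since it is written in terms of a Lie bracket, each deformation of the bracket gives a new dynamical system, and one may ask how much of this structure survives.

Hom-Lie algebras~\cite{HLS} and BiHom-Lie algebras~\cite{GMMP} provide such deformations. Sheng and Xiong~\cite{SX} twisted the commutator of $\gl(V)$ by one inner automorphism, and Xiong~\cite{X} inserted their bracket into the Toda equation when the twisting matrix is an involution. The closest work to ours is that of Gai, Li, Sun, Wang and Zhu~\cite{GLSWZ}. For commuting matrices $\psi,\phi$ and integers $i,j$, they proved that
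\begin{equation}\label{eq:old}
[A,C]^{(i,j)}_{(\psi,\phi)}=\psi A\,\psi^i\phi^j\,C\phi^{-1}-\phi C\,\psi^{i+2}\phi^{j-2}A\psi^{-1}
\end{equation}
is a BiHom-Lie bracket, and that it is unique among two-term expressions with monomial coefficients. For the resulting BiHom--Toda equation they gave a conditional gauge reduction when $\phi=\psi$ and $(i,j)=(0,0)$, and a trace obstruction to isospectrality for one family of $2\times2$ blocks. They did not determine which members of the family are isospectral, or what the first integrals are.

We improve these results in three steps, with $n=\dim V$. First, we remove the two-term and the monomial assumptions from the uniqueness statement. For $n\geq 3$, the brackets that remain are parametrized by one Laurent polynomial $P=p(\psi,\phi)$ (Theorem~\ref{thm:bracket}). Second, we give a necessary and sufficient condition for isospectrality, valid for all $n\ge3$ and all parameters: $\phi$ must be scalar (Theorem~\ref{thm:iso}). This corrects the assertion in \cite[Section~4]{GLSWZ} that the symmetric rotation and hyperbolic flows are isospectral. Third, and this is our main result, we show that the loss of integrals is complete. For $n\ge4$, every sufficiently small deformation with non-scalar $\phi$ destroys all analytic first integrals except the functions of $\tr(PL)$ (Theorem~\ref{thm:main}). The required smallness depends neither on the degree of the integral nor on the direction of the deformation.

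The proof of Theorem~\ref{thm:main} follows the eigenvalues around loops in complex time. Using residues of a perturbation as obstructions to first integrals is a classical idea of Kozlov~\cite{K} and Ziglin~\cite{Z}. Related criteria for non-Hamiltonian systems, which concern integrals depending regularly on the small parameter, are given in \cite{MY,Y}. We assume no such dependence. Instead, we use attracting equilibria to factor all polynomial integrals through one map, and we compute the residues on $2\times2$ and $3\times3$ blocks.

The paper is arranged as follows. Section~\ref{s2} states the classification of brackets and introduces the deformed equation. Section~\ref{s3} treats isospectrality, and Section~\ref{s4} treats first integrals. In Section~\ref{s5} we apply the results to the three families of \cite{GLSWZ}, and in Section~\ref{s6} to Miura-type transformations. The appendices contain the proof of Theorem~\ref{thm:bracket}, the residue computations, and examples which delimit the theorems.

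\section{Polynomial deformations of the Lie bracket}\label{s2}

In this section we describe the brackets under consideration and put the associated Toda equation in a convenient form.

Let $V=\R^n$ with $n\ge2$, and let $E_{ab}$ be the matrix units. We write $\varepsilon_{ab}=\operatorname{sgn}(b-a)$, so that $B(L):=L_{>0}-L_{<0}$ has entries $\varepsilon_{ab}L_{ab}$. The Toda equation on $\gl(V)$ is
\begin{equation}\label{eq:toda}
\dot L=[B(L),L].
\end{equation}

A bilinear bracket, together with two commuting linear maps $\alpha,\beta$ that preserve it, defines a \emph{BiHom-Lie algebra}~\cite{GMMP} if
\begin{equation}\label{eq:axioms}
[\beta(a),\alpha(b)]=-[\beta(b),\alpha(a)],\qquad
\sum_{\text{cyclic}}[\beta^2(a),[\beta(b),\alpha(c)]]=0.
\end{equation}
We always take $\alpha=\Ad_\psi$ and $\beta=\Ad_\phi$, where $\psi,\phi\in GL(V)$ commute. For a matrix $P$ commuting with both, set
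\begin{equation}\label{eq:new}
[A,C]_P:=\alpha(A)\,P\,\beta(C)-\beta(C)\,P\,\alpha(A).
\end{equation}
This is the Yau twist \cite{Yau,GMMP} of the well-known Lie bracket $APC-CPA$ (see, e.g., \cite{D}).

\begin{definition}
Let $\mathcal R=\R[u^{\pm1},v^{\pm1}]$. A \emph{polynomial bracket} is a finite sum
\begin{equation}\label{eq:ansatz}
[A,C]=\sum_k x_kA\,y_kC\,z_k-\sum_l\bar x_lC\,\bar y_lA\,\bar z_l,
\end{equation}
whose coefficients are fixed elements of $\mathcal R$, evaluated at $(u,v)=(\psi,\phi)$.
\end{definition}

\begin{theorem}\label{thm:bracket}
Let $n\ge3$. A polynomial bracket makes $(\gl(V),[\cdot,\cdot],\alpha,\beta)$ a BiHom-Lie algebra for every commuting pair $\psi,\phi\in GL(V)$ if and only if there is $p\in\mathcal R$ such that $[\cdot,\cdot]=[\cdot,\cdot]_{p(\psi,\phi)}$ for every such pair. The polynomial $p$ is unique.
\end{theorem}

The proof is given in Appendix~I.

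\begin{remark}[Specializations]
The bracket \eqref{eq:old} is \eqref{eq:new} with $P=\psi^{i+1}\phi^{j-1}$. The bracket of \cite{SX} is the case $\phi=\psi$, $P=\psi^{-1}$.
\end{remark}

We call $(\psi,\phi,P)$ a \emph{twisting triple} if the three matrices are real, invertible and pairwise commuting. Its \emph{BiHom--Toda equation} is
\begin{equation}\label{eq:bt}
\dot L=[B(L),L]_P,\qquad L\in\gl(V).
\end{equation}
Since $P\beta(L)=\beta(PL)$, the matrix $X:=PL$ satisfies
\begin{equation}\label{eq:X}
\dot X=\bigl[P\psi B(P^{-1}X)\psi^{-1},\ \phi X\phi^{-1}\bigr],
\end{equation}
where the bracket is the ordinary commutator. Two consequences will be used throughout:
\begin{itemize}
\item $\tr X=\tr(PL)$ is conserved for every twisting triple;
\item if $\phi$ is scalar, then \eqref{eq:X} is a Lax equation for $X$.
\end{itemize}

\section{Isospectral deformations}\label{s3}

We now prove the converse of the last observation. It is enough to test the flow on matrices of rank one.

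\begin{theorem}\label{thm:iso}
Let $n\ge3$ and let $(\psi,\phi,P)$ be any twisting triple. The following statements about \eqref{eq:bt} are equivalent:
\begin{enumerate}
\item $\phi$ is scalar;
\item the spectrum of $PL$ is conserved;
\item the spectrum of $Q_1LQ_2$ is conserved for some constant $Q_1,Q_2\in GL(V)$;
\item $\det L$ is conserved;
\item every solution that starts at a singular matrix stays singular.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (1) implies (2), and the implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are immediate. Assume (5), and suppose that $\phi$ is not scalar.

Fix nonzero $v,w\in V$ and consider the linear space of all $L$ with $Lv=0$ and $w^\top L=0$. If such an $L$ has rank $n-1$, the derivative of $\det L$ is a nonzero multiple of $w^\top\dot Lv$. These matrices are dense in the space, so $w^\top[B(L),L]_Pv=0$ on all of it.

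Take $L=xy^\top$, so that $B(L)=\diag(x)\,\varepsilon\diag(y)$ with $\varepsilon=(\varepsilon_{ab})$. Then
\[
[B(L),L]_P=\mathbf a\,(\phi^{-\top}y)^\top-(\phi x)\,\mathbf b^\top,
\]
where
\begin{equation}\label{eq:ab}
\begin{aligned}
\psi^{-1}\mathbf a&=\diag(x)\,\varepsilon\diag(\psi^{-1}P\phi x)\,y,\\
\psi^{\top}\mathbf b&=-\diag(y)\,\varepsilon\diag(\psi^\top P^\top\phi^{-\top}y)\,x.
\end{aligned}
\end{equation}
Hence
\[
(w\cdot\mathbf a)(v\cdot\phi^{-\top}y)=(w\cdot\phi x)(v\cdot\mathbf b)
\qquad\text{whenever } w\perp x,\ v\perp y.
\]
For $y$ in a dense set, $\phi^{-\top}y$ is not proportional to $y$, and we can choose $v\perp y$ with $v\cdot\phi^{-\top}y\ne0$. It follows that $\mathbf a\in\operatorname{span}(x,\phi x)$, and by continuity this holds for all $y$. In the same way $\mathbf b\in\operatorname{span}(y,\phi^{-\top}y)$. For generic $x$ and $y$ the diagonal matrices in \eqref{eq:ab} are invertible, so
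\begin{equation}\label{eq:incl}
\begin{aligned}
\diag(x)\operatorname{im}\varepsilon&\subseteq\operatorname{span}(\psi^{-1}x,\psi^{-1}\phi x),\\
\diag(y)\operatorname{im}\varepsilon&\subseteq\operatorname{span}(\psi^{\top}y,\psi^{\top}\phi^{-\top}y).
\end{aligned}
\end{equation}

If $n\ge4$, the leading $4\times4$ block of $\varepsilon$ has Pfaffian $1$. Thus $\operatorname{rank}\varepsilon\ge4$, which contradicts \eqref{eq:incl}.

If $n=3$, then $\operatorname{im}\varepsilon$ is the plane $z_1-z_2+z_3=0$, and both inclusions are equalities. Therefore
\[
\sum_{a=1}^3(-1)^a\frac{(\psi^{-1}x)_a}{x_a}=0,\qquad
\sum_{a=1}^3(-1)^a\frac{(\psi^{\top}y)_a}{y_a}=0
\]
identically. The functions $1$ and $x_c/x_a$ $(a\ne c)$ are linearly independent. So $\psi$ is diagonal, with $\psi_2^{-1}=\psi_1^{-1}+\psi_3^{-1}$ and $\psi_2=\psi_1+\psi_3$. Multiplying these relations gives $\psi_1^2+\psi_1\psi_3+\psi_3^2=0$, which has no nonzero real solution.
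\end{proof}

\section{First integrals of the deformed flow}\label{s4}

Theorem~\ref{thm:iso} leaves open the possibility that the Toda integrals survive in a modified form. This section shows that they do not.

Let $\mathcal I$ be the algebra of polynomial first integrals of \eqref{eq:bt}. By an \emph{analytic first integral} we mean a first integral that is real analytic near $L=0$. The vector field is homogeneous, so a power series is a first integral exactly when all its homogeneous components lie in $\mathcal I$. Thus $\mathcal I$ determines the analytic first integrals. We use the Frobenius norm on matrices.

\begin{theorem}[Dichotomy for first integrals]\label{thm:main}
For each $n$ there is $\delta>0$ with the following property. Let $(\psi,\phi,P)$ be a twisting triple whose three matrices lie within distance $\delta$ of $I_n$, and let $X=PL$.
\begin{enumerate}
\item If $\phi$ is scalar, then $\mathcal I=\R[\tr X,\tr X^2,\dots,\tr X^n]$.
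\item If $\phi$ is not scalar and $n\ge4$, then $\mathcal I=\R[\tr X]$. Hence every analytic first integral is a function of $\tr(PL)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:family}
Let $(\psi(s),\phi(s),P(s))$ be a real-analytic family of twisting triples on an open interval containing $0$, equal to $(I_n,I_n,I_n)$ at $s=0$. Assume that $\phi(s)$ is not scalar for some $s$. If $n\le3$, assume also that $\phi'(0)$ is not diagonal. Then $\mathcal I=\R[\tr(P(s)L)]$ for all sufficiently small $s\ne0$, and for all but countably many $s$ in the interval.
\end{corollary}

For the proofs we allow matrices and time to be complex. A polynomial first integral remains a first integral in this setting.

Fix real numbers $\mu_1>\dots>\mu_n$. Put $\mu=(\mu_1,\dots,\mu_n)$ and $D_\mu=\diag(\mu)$, and let $\mathcal O$ be the complex conjugacy class of $D_\mu$. For $X$ near $\mathcal O$, let $\sigma(X)\in\C^n$ be the list of eigenvalues of $X$, ordered so as to be close to $\mu$. The map $\sigma$ is a holomorphic submersion, and $\mathcal O=\sigma^{-1}(\mu)$.

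\subsection{The undeformed flow in complex time}

For a matrix $X$, let $\tau_k(t)$ be the leading principal $k\times k$ minor of $e^{2tX}$, with $\tau_0=1$. A path in $\C$ starting at $0$ is \emph{admissible} for $X$ if no $\tau_k$ vanishes on it. It is then admissible for all nearby matrices. A \emph{cycle} for $X$ is a closed admissible path traversed twice.

The next lemma is a form of the factorization method \cite{Sy,KY}. Its last part is the usual convergence argument for the LR algorithm \cite{W}.

\begin{lemma}\label{lem:fact}
Let $X(t)$ be the solution of \eqref{eq:toda} with $X(0)=X$.
\begin{enumerate}
\item It continues along every admissible path, and
\begin{equation}\label{eq:tau}
X_{11}(t)+\dots+X_{kk}(t)=\frac{\dot\tau_k}{2\tau_k}.
\end{equation}
\item It returns to $X$ at the end of every cycle.
\item For $X$ in a dense subset of $\mathcal O$, it can be brought arbitrarily close to $D_\mu$ along admissible paths.
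\end{enumerate}
\end{lemma}

\begin{proof}
Along an admissible path write $e^{2tX}=Nh^2N'$. Here $N,N'$ are lower and upper unipotent, and $h$ is diagonal with $h_k^2=\tau_k/\tau_{k-1}$ and $h(0)=I_n$. Put $b_-=Nh$, $b_+=hN'$ and $Z=b_-^{-1}Xb_-$. Differentiating $e^{2tX}=b_-b_+$ gives
\[
2Z=b_-^{-1}\dot b_-+\dot b_+b_+^{-1}.
\]
The two summands are lower and upper triangular, and both have diagonal $\dot hh^{-1}$. So $Z_{kk}=\dot h_k/h_k$ and $b_-^{-1}\dot b_-=Z-B(Z)$. Therefore $\dot Z=[Z,Z-B(Z)]=[B(Z),Z]$, that is, $Z=X(t)$. This proves (1). Since $N$ is single-valued and each $h_k$ can only change sign along a closed path, (2) follows.

For (3), let $X=GD_\mu G^{-1}$, where all leading principal minors of $G$ and $G^{-1}$ are nonzero. Such $X$ are dense in $\mathcal O$. Write $G=N_1T_1$ and $G^{-1}=N_2T_2$, with $N_1,N_2$ lower unipotent and $T_1,T_2$ upper triangular. Then
\[
e^{2tX}=G\,N_2(t)\,e^{2tD_\mu}T_2,\qquad N_2(t):=e^{2tD_\mu}N_2e^{-2tD_\mu},
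\]
and $N_2(t)\to I_n$ as $t\to+\infty$. Hence no $\tau_k$ vanishes for large real $t$, $N(t)\to N_1$, and $|h_k(t)|e^{-\mu_kt}$ has a finite nonzero limit. Join $0$ to a large real time by an admissible path, and continue along the real axis. In $X(t)=h^{-1}(N^{-1}XN)h$, the middle factor tends to $T_1D_\mu T_1^{-1}$. So the diagonal of $X(t)$ tends to $\mu$, and the entries above it tend to $0$. Finally, $X(t)^\top$ is the solution starting at $X^\top=G^{-\top}D_\mu G^\top$, which satisfies the same hypothesis. Thus the entries below the diagonal also tend to $0$.
\end{proof}

\subsection{The asymptotic spectrum}

Write $\phi=I_n+\zeta$. We regard \eqref{eq:X} as an equation depending on the complex parameter $\omega=(\psi,P,\zeta)$ near $\omega_0=(I_n,I_n,0)$, with no commutation conditions.

\begin{lemma}\label{lem:S}
There are neighborhoods $\mathcal U$ of $D_\mu$ and $\Omega$ of $\omega_0$, a ball $W\subset\C^n$ about $\mu$, and a holomorphic map $S:\mathcal U\times\Omega\to W$ with the following properties:
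\begin{itemize}
\item[(S1)] the coordinates of $S(X,\omega)$ add up to $\tr X$;
\item[(S2)] $S(X,\omega)=\sigma(X)$ whenever $\zeta=0$;
\item[(S3)] for every $\omega\in\Omega$ and every polynomial first integral $K$ of \eqref{eq:X}, there is a holomorphic function $\Phi$ on $W$ with $K=\Phi\circ S(\cdot,\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=P(D+Y)$, with $D$ diagonal and $Y$ off-diagonal. The first argument of the commutator in \eqref{eq:X} is linear in $Y$ and independent of $D$. Near $(D,Y,\omega)=(D_\mu,0,\omega_0)$ we therefore have
\[
\|\dot D\|\le c_1\|Y\|,\qquad \dot Y=\mathcal M(D,Y,\omega)Y,
\]
where $\mathcal M$ is a linear operator depending continuously on its arguments. At the base point, $\mathcal M$ multiplies $Y_{ab}$ by $-|\mu_a-\mu_b|$. Hence there is $c_2>0$ such that, for real $t\geq0$ and as long as the solution stays in a small neighborhood,
\[
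\|Y(t)\|\le e^{-c_2t}\|Y(0)\|,\qquad \|D(t)-D(0)\|\le \frac{c_1}{c_2}\|Y(0)\|.
\]
Solutions starting in a smaller neighborhood thus exist for all $t\ge0$ and converge uniformly to equilibria $PD_\infty(X,\omega)$. A uniform limit of holomorphic maps is holomorphic, so $S:=\sigma(PD_\infty)$ is holomorphic. The trace is always conserved, and the spectrum is conserved when $\zeta=0$. This gives (S1) and (S2).

For $P$ near $I_n$, the map $D\mapsto\sigma(PD)$ has a holomorphic local inverse $y\mapsto D_P(y)$ on a fixed ball $W$. After shrinking $\mathcal U$ and $\Omega$, we have $S\in W$ and $D_\infty=D_P(S)$. Since $K(X)=K(PD_\infty)$, property (S3) holds with $\Phi(y)=K(PD_P(y))$.
\end{proof}

\subsection{Periods}

Given $\eta\in\C^n$, choose a polynomial $q$ with $q(\mu_k)=\eta_k$ for all $k$. The differential of $\sigma_k$ at $X$ is the trace pairing with the $k$-th spectral projection of $X$. Hence
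\begin{equation}\label{eq:q}
\eta\cdot d\sigma(X)Z=\tr\bigl(q(X)Z\bigr)\qquad(X\in\mathcal O),
\end{equation}
where the dot is the bilinear product. For a matrix $\xi$, a point $X\in\mathcal O$ and a cycle $\ell$ for $X$, define the \emph{period}
\begin{equation}\label{eq:period}
\rho_\xi(X,\ell)=\int_\ell g_\xi(X(t))\,dt,\qquad
g_\xi(X)=\tr\bigl(q(X)\,[B(X),[\xi,X]]\bigr),
\end{equation}
where $X(t)$ solves \eqref{eq:toda}. We say that $\xi$ is \emph{unobstructed} if there is an $\eta$, with coordinates not all equal, such that $\rho_\xi(\cdot,\ell)$ is constant near $X$ in $\mathcal O$ for every $X\in\mathcal O$ and every cycle $\ell$ for $X$.

\begin{proposition}\label{prop:limit}
Let $\omega_m=(\psi_m,P_m,\zeta_m)\to\omega_0$, with $\zeta_m\ne0$ and $\zeta_m/\|\zeta_m\|\to\xi$. Suppose that for each $m$, equation \eqref{eq:X} with parameter $\omega_m$ has a polynomial first integral $K_m$ that is not a polynomial in $\tr X$. Then $\xi$ is unobstructed.
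\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\eta$.} Write $K_m=\Phi_m\circ S(\cdot,\omega_m)$, and let $\mathbf 1=(1,\dots,1)$. Suppose that $d\Phi_m$ were proportional to $\mathbf 1$ on an open subset of $W$. It would then be so on all of $W$, and (S1) would give $dK_m\wedge d\tr X=0$. This is excluded by assumption. We can therefore choose $y_m\to\mu$ such that
\[
d\Phi_m(y_m)=c_m\mathbf 1+r_m\eta^{(m)},\qquad r_m>0,\quad \|\eta^{(m)}\|=1,\quad \eta^{(m)}\cdot\mathbf 1=0.
\]
After passing to a subsequence, $\eta^{(m)}\to\eta$. Since $\eta\ne0$ and $\eta\cdot\mathbf 1=0$, the coordinates of $\eta$ are not all equal.

The periods for this $\eta$ are holomorphic in $X$. So it suffices to show that the differential of $\rho_\xi(\cdot,\ell)$ vanishes at each point $X_*$ of the dense set in Lemma~\ref{lem:fact}(3), for each cycle $\ell$ for $X_*$.

\emph{Step 2: two factorizations of $K_m$.} Choose an admissible path $\gamma$ along which the Toda flow carries $X_*$ into $\mathcal U$. Let $\Psi^\gamma_\omega$ and $\Psi^\ell_\omega$ be the flow maps of \eqref{eq:X} along $\gamma$ and $\ell$. They are holomorphic in $(X,\omega)$ near $(X_*,\omega_0)$, and $\Psi^\ell_{\omega_0}$ is the identity by Lemma~\ref{lem:fact}(2). Thus
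\[
S'(X,\omega)=S(\Psi_\omega^\gamma X,\omega),\qquad
S''(X,\omega)=S'(\Psi^\ell_\omega X,\omega)
\]
are holomorphic near $(X_*,\omega_0)$. Both satisfy (S1) and (S2). Writing a subscript $m$ for evaluation at $\omega_m$, we have for large $m$
\begin{equation}\label{eq:two}
K_m=\Phi_m\circ S'_m=\Phi_m\circ S''_m .
\end{equation}

\emph{Step 3: their difference.} The map $\Delta=S''-S'$ satisfies $\mathbf 1\cdot\Delta=0$. It vanishes when $\zeta=0$, \emph{whatever $\psi$ and $P$ are}. Hence $\Delta=\sum\zeta_{ab}\Delta_{ab}(X,\omega)$ with holomorphic $\Delta_{ab}$. It follows that $\Delta_m/\|\zeta_m\|$ converges near $X_*$, uniformly together with its derivatives, to
\[
R(X)=\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}\Delta(X,\omega(\epsilon)),\qquad \omega(\epsilon)=(I_n,I_n,\epsilon\xi).
\]
Since $\Psi^\ell_{\omega_0}$ is the identity and $S'(\cdot,\omega_0)=\sigma$, the chain rule shows that $R(X)$ is the derivative of $\sigma(\Psi^\ell_{\omega(\epsilon)}X)$ at $\epsilon=0$. The differential $d\sigma(X)$ annihilates commutators with $X$. So, along a solution with parameter $\omega(\epsilon)$,
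\[
\frac{d}{dt}\sigma(X)=d\sigma(X)\bigl[B(X),\phi X\phi^{-1}-X\bigr]
=\epsilon\,d\sigma(X)\bigl[B(X),[\xi,X]\bigr]+O(\epsilon^2).
\]
Integrating along $\ell$ and using \eqref{eq:q}, we obtain $\eta\cdot R=\rho_\xi(\cdot,\ell)$ on $\mathcal O$.

\emph{Step 4: passage to the limit.} Let $v\in T_{X_*}\mathcal O=\ker d\sigma(X_*)$. Both $S'_m$ and $S''_m$ converge in $C^1$ to the submersion $\sigma$. Hence there are $X_m\to X_*$ and $v_m\to v$ with
\[
S'_m(X_m)=y_m,\qquad dS''_m(X_m)v_m=0.
\]
The second expression in \eqref{eq:two} gives $dK_m(X_m)v_m=0$. The first expression then gives
\[
0=d\Phi_m(y_m)\cdot dS'_m(X_m)v_m=-r_m\,\eta^{(m)}\cdot d\Delta_m(X_m)v_m .
\]
Divide by $r_m\|\zeta_m\|$ and let $m\to\infty$. We get $\eta\cdot dR(X_*)v=0$, as required.
\end{proof}

\begin{proposition}\label{prop:res}
An unobstructed matrix $\xi$ is diagonal, and its diagonal entries satisfy
\begin{equation}\label{eq:second}
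\xi_a-2\xi_b+\xi_c=0\qquad\text{for all }a<b<c.
\end{equation}
In particular, $\xi$ is scalar if $n\ge4$.
\end{proposition}

The computation behind this proposition is carried out in Appendix~II.

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation \eqref{eq:X} does not change when $\phi$ is multiplied by a scalar. We may therefore replace $\phi$ by $n\phi/\tr\phi=I_n+\zeta$. Then $\tr\zeta=0$, and $\zeta=0$ exactly when $\phi$ is scalar.

If $\zeta=0$, all $\tr X^k$ are first integrals. Conversely, by (S2) and (S3), any $K\in\mathcal I$ satisfies $dK(X)[Z,X]=0$ for all $X\in\mathcal U$ and all $Z$. This is a polynomial identity, so $K$ is invariant under conjugation. It is therefore a polynomial in $\tr X,\dots,\tr X^n$, which proves (1).

Suppose that (2) fails for every $\delta$. Passing to a subsequence of counterexamples, we obtain the situation of Proposition~\ref{prop:limit}, with $\tr\xi=0$ and $\|\xi\|=1$. By Proposition~\ref{prop:res}, $\xi$ is scalar. This is a contradiction.
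\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
By analyticity, $\phi(s)$ is not scalar for small $s\ne0$. For $n\ge4$, the first assertion then follows from Theorem~\ref{thm:main}. For $n\le3$, a sequence of counterexamples $s_m\to0$ would give an unobstructed $\xi$ that is a nonzero multiple of the traceless part of $\phi'(0)$. This matrix is not diagonal, contrary to Proposition~\ref{prop:res}.

Now fix a degree $d$. Differentiation along \eqref{eq:bt} is a linear map from homogeneous polynomials of degree $d$ to those of degree $d+1$, and its matrix is analytic in $s$. Its kernel always contains $(\tr P(s)L)^d$, and is one-dimensional for small $s\ne0$. The kernel is therefore one-dimensional outside the zero set of a minor that does not vanish identically. This zero set is discrete, and the union over all $d$ is countable.
\end{proof}

\section{Consequences for three canonical deformations}\label{s5}

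We now return to the families of \cite[Section~3]{GLSWZ}. Here $P=\psi^{i+1}\phi^{j-1}$, and $\mathcal E(M)=\diag(I_{n-2},M)$ for a $2\times2$ matrix $M$.

\subsection{Case I: Scalar dilations}
If $\psi$ and $\phi$ are scalar, then \eqref{eq:bt} is \eqref{eq:toda} with rescaled time, as observed in \cite{GLSWZ}. By Theorem~\ref{thm:main}(1), its polynomial first integrals are exactly the spectral invariants of $L$.

\subsection{Case II: Planar rotations}
Let $R_2(\theta)$ be the rotation through the angle $\theta$, and let $\psi=\mathcal E(R_2(\theta))$ and $\phi=\mathcal E(R_2(\pm\theta))$. Since $\phi'(0)$ is not diagonal, Corollary~\ref{cor:family} applies in every dimension. Together with Theorem~\ref{thm:iso}, it gives the following.

\begin{proposition}\label{prop:rot}
Fix $n\ge2$, $i,j\in\mathbb Z$, and either sign. For all sufficiently small $\theta\ne0$, and for all but countably many $\theta\in\R$, every analytic first integral is a function of $\tr(PL)$. If $n\ge3$, then $\det L$ is conserved only for $\theta\in2\pi\mathbb Z$.
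\end{proposition}

For $\phi=\psi$ and $(i,j)=(0,0)$, the flow is described as isospectral in \cite[Section~4.2]{GLSWZ}, because $\widetilde L=\psi^{-1}L\psi$ satisfies $\dot{\widetilde L}=[B(L),L]$. This identity is correct, but its right-hand side is a commutator with $L$ and not with $\widetilde L$. Isospectrality already fails on symmetric tridiagonal matrices, as we now check.

Let $L=\diag\bigl(D',\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)\bigr)$ with $D'$ diagonal, and put $z=\frac{a-b}2+\ii c=\varrho e^{\ii\vartheta}$. The Toda field fixes $D'$ and $a+b$, and gives $\dot z=-2\ii cz$. Conjugation by $\psi$ multiplies this vector by $e^{2\ii\theta}$. The deformed flow is therefore
\[
\dot\varrho=2c\varrho\sin2\theta,\qquad \dot\vartheta=-2c\cos2\theta .
\]
In particular, $\frac{d}{dt}\tr L^2=8c\varrho^2\sin2\theta$. For $\sin4\theta\ne0$, the nonconstant orbits are arcs of logarithmic spirals, along which the eigenvalue gap $2\varrho$ of the block changes by the factor $e^{\pm\pi\tan2\theta}$.

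\subsection{Case III: Planar hyperbolic rotations}
Let $H_2(\lambda)=\left(\begin{smallmatrix}\cosh\lambda&\sinh\lambda\\ \sinh\lambda&\cosh\lambda\end{smallmatrix}\right)$, and let $\psi=\mathcal E(H_2(\lambda))$ and $\phi=\mathcal E(H_2(\pm\lambda))$. The same two results apply.

\begin{proposition}\label{prop:hyp}
Fix $n\ge2$, $i,j\in\mathbb Z$, and either sign. For all sufficiently small $\lambda\ne0$, and for all but countably many $\lambda\in\R$, every analytic first integral is a function of $\tr(PL)$. If $n\ge3$, then $\det L$ is conserved only for $\lambda=0$.
\end{proposition}

\begin{remark}
For the minus sign, $P=\mathcal E(H_2((i-j+2)\lambda))$. The trace obstruction of \cite[Section~4.3]{GLSWZ} thus reflects the fact that the conserved trace is $\tr(PL)$ rather than $\tr L$. It gives no information when $i-j+2=0$, while Proposition~\ref{prop:hyp} does. For $\phi=\psi$ and $(i,j)=(0,0)$, at the symmetric matrix $L$ of Case~II one has
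\[
\frac{d}{dt}\tr L^2=4(a-b)c^2(\cosh2\lambda-1),
\]
so this flow is not isospectral either when $\lambda\neq0$.
\end{remark}

\section{Miura-type transformations}\label{s6}

The gauge and Miura maps in \cite[Section~5]{GLSWZ} are constant conjugations. Our results also cover nonlinear maps and Lax matrices of any size.

\begin{corollary}
Assume that $\mathcal I=\R[\tr(PL)]$, as in Theorem~\ref{thm:main}\textup{(2)} or Corollary~\ref{cor:family}. Let $\mathcal L(L)$ be a square matrix, analytic near $L=0$, which satisfies a Lax equation $\dot{\mathcal L}=[M,\mathcal L]$ along the solutions of \eqref{eq:bt}. Then the characteristic polynomial of $\mathcal L(L)$ depends only on $\tr(PL)$. In particular, no analytic change of variables near $L=0$ transforms \eqref{eq:bt} into the Toda equation \eqref{eq:toda}.
\end{corollary}

\begin{proof}
The coefficients of the characteristic polynomial are analytic first integrals, which proves the first assertion. If $L\mapsto\mathcal L(L)$ were such a change of variables, then $\tr\mathcal L$ and $\tr\mathcal L^2$ would be functionally independent analytic first integrals.
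\end{proof}

\section{Appendix I: Classification of the polynomial brackets}

We prove Theorem~\ref{thm:bracket}. Given a polynomial bracket, put
\[
\{A,C\}=[\alpha^{-1}(A),\beta^{-1}(C)].
\]
This is again a polynomial bracket. Both brackets are preserved by $\alpha$ and $\beta$, because all coefficients commute with $\psi$ and $\phi$. We have
\begin{align*}
[\beta(a),\alpha(b)]&=\{\alpha\beta(a),\alpha\beta(b)\},\\
[\beta^2(a),[\beta(b),\alpha(c)]]&=\{\alpha\beta^2(a),\{\alpha\beta^2(b),\alpha\beta^2(c)\}\}.
\end{align*}
Hence \eqref{eq:axioms} holds if and only if $\{\cdot,\cdot\}$ is a Lie bracket; this is the twisting principle of \cite{GMMP}. Since $APC-CPA$ is the commutator of an associative product, the ``if'' part follows.

Conversely, suppose that $\{\cdot,\cdot\}$ is a Lie bracket for every commuting pair, and write it in the form \eqref{eq:ansatz}. It is determined by the two tensors
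\[
f=\sum_kx_k\otimes y_k\otimes z_k,\qquad \bar f=\sum_l\bar x_l\otimes\bar y_l\otimes\bar z_l,
\]
which we regard as Laurent polynomials in three points of $(\R^\times)^2$. Take $\psi$ and $\phi$ diagonal, put $\mathbf s_a=(\psi_a,\phi_a)$, and abbreviate $f(\mathbf s_a,\mathbf s_b,\mathbf s_c)$ to $f_{abc}$. Then
\[
\{E_{ab},E_{cd}\}=\delta_{bc}f_{abd}E_{ad}-\delta_{da}\bar f_{cab}E_{cb}.
\]
Skew-symmetry for the pair $E_{12},E_{23}$ gives $f_{123}=\bar f_{123}$. As $\mathbf s_1,\mathbf s_2,\mathbf s_3$ are arbitrary, $f=\bar f$. The Jacobi identities for the triples $E_{12},E_{23},E_{32}$ and $E_{32},E_{21},E_{23}$ now read
\begin{equation}\label{eq:ff}
f_{123}f_{132}=f_{232}f_{122},\qquad f_{321}f_{231}=f_{232}f_{221}.
\end{equation}

We may assume $f\ne0$. Fix one of the variables $u,v$, and let $m_k$ and $M_k$ be its lowest and highest exponents in the $k$-th argument of $f$. Consider the exponents of this variable in $\mathbf s_3$ in the first identity of \eqref{eq:ff}. On the left, the extreme exponents are $m_3+m_2$ and $M_3+M_2$, since the ring is an integral domain. On the right, all exponents lie between $m_2$ and $M_2$. Thus $0\le m_3\le M_3\le0$. The second identity gives $m_1=M_1=0$ in the same way.

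It follows that $f=1\otimes p\otimes1$ for some $p\in\mathcal R$. Therefore $\{A,C\}=APC-CPA$ with $P=p(\psi,\phi)$ for every commuting pair, which is \eqref{eq:new}. Taking $\psi$ and $\phi$ scalar shows that $p$ is unique.\qed

\section{Appendix II: Periods on \texorpdfstring{$2\times2$ and $3\times3$}{2x2 and 3x3} blocks}

We prove Proposition~\ref{prop:res}. Let $\xi$ be unobstructed, with $\eta$ and $q$ as in \eqref{eq:period}.

\subsection*{Preliminaries}
For a set $J$ of indices, consider the matrices whose off-diagonal entries vanish outside $J\times J$. The Toda flow preserves them. It fixes the diagonal entries outside $J$ and acts on the block as the Toda flow of size $|J|$. Each $\tau_k$ is an exponential times a $\tau$-function of the block. If $\xi$ is diagonal or supported in the block, then $g_\xi$ can be computed within the block. Within $\mathcal O$, we may place any $|J|$ of the numbers $\mu_k$ in the spectrum of the block.

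Conjugation by an invertible diagonal matrix $h$ commutes with $B$ and does not change the $\tau_k$. Writing $\xi^0$ for the diagonal part of $\xi$, we get
\[
\rho_\xi(hXh^{-1},\ell)=\rho_{h^{-1}\xi h}(X,\ell)
=\rho_{\xi^0}(X,\ell)+\sum_{a\ne b}\frac{h_b}{h_a}\,\xi_{ab}\,\rho_{E_{ab}}(X,\ell).
\]
The left-hand side is constant for $h$ near $I_n$. Hence
\begin{equation}\label{eq:weights}
\xi_{ab}\,\rho_{E_{ab}}(X,\ell)=0\qquad(a\ne b)
\end{equation}
for all $X\in\mathcal O$ and all cycles $\ell$ for $X$.

\subsection*{Off-diagonal entries}
Let $J=\{a,b\}$ with $a<b$, and place in the block two eigenvalues $\mu_k>\mu_l$ with $\eta_k\ne\eta_l$. Put $m=\frac12(\mu_k+\mu_l)$ and $r=\frac12(\mu_k-\mu_l)$. The block has the solution
\begin{equation}\label{eq:soliton}
X(t)=mI_2+\begin{pmatrix}x&u\\u&-x\end{pmatrix},\qquad x=r\tanh2rt,\quad u=\frac r{\cosh2rt},
\end{equation}
with $\tau_1=e^{2mt}\cosh2rt$ and $\tau_2=e^{4mt}$. On the block, $q(X)=q_0+q_1X$ with $q_1=(\eta_k-\eta_l)/2r\ne0$. Thus $g_\xi=-q_1\tr(\dot X[\xi,X])$ for $\xi$ supported in the block. From
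\[
\dot X=\begin{pmatrix}2u^2&-2xu\\-2xu&-2u^2\end{pmatrix},\qquad
[E_{ab},X]=\begin{pmatrix}u&-2x\\0&-u\end{pmatrix}=-[E_{ba},X]^\top
\]
and $x^2+u^2=r^2$, we find
\[
g_{E_{ab}}=-g_{E_{ba}}=-4q_1r^2u.
\]
The function $u$ has a simple pole at $t_*=\pi\ii/4r$. Let $\ell_*$ be the cycle that runs along the imaginary axis from $0$ to a small circle about $t_*$, goes around it and returns, all of this twice. Then $\rho_{E_{ab}}(X(0),\ell_*)$ and $\rho_{E_{ba}}(X(0),\ell_*)$ are nonzero. By \eqref{eq:weights}, $\xi_{ab}=\xi_{ba}=0$. Hence $\xi$ is diagonal.

\subsection*{Diagonal entries}
Let $J=\{a,b,c\}$ with $a<b<c$, and rename these indices $1,2,3$. Place in the block three eigenvalues at which $q$ is not constant. Let $\mathcal O_3$ be the conjugacy class of such blocks, and let $T$ be their trace. On $\mathcal O_3$ we have $q(X)=q_0+q_1X+q_2X^2$ with $(q_1,q_2)\ne(0,0)$. Put
\begin{gather*}
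d_k=X_{kk},\qquad w=X_{12}X_{23}X_{31}-X_{21}X_{32}X_{13},\\
\chi_{kl}=\xi_k-\xi_l,\qquad \kappa=\chi_{23}-\chi_{12}.
\end{gather*}
We must show that $\kappa=0$.

The Toda equation gives
\begin{equation}\label{eq:3x3}
\begin{gathered}
\dot X_{12}=(d_2-d_1)X_{12}+2X_{13}X_{32},\qquad
\dot X_{23}=(d_3-d_2)X_{23}-2X_{21}X_{13},\\
\dot X_{13}=(d_3-d_1)X_{13},
\end{gathered}
\end{equation}
together with the transposed equations. Hence $\dot w=2(d_3-d_1)w$. By \eqref{eq:tau},
\begin{equation}\label{eq:w}
d_3=T-\frac{\dot\tau_2}{2\tau_2},\qquad w(t)=\frac{w(0)\,e^{2Tt}}{\tau_1\tau_2}.
\end{equation}

The matrix $Z=[B(X),[\xi,X]]$ has zero diagonal. For $k\ne l$, with $e$ the third index,
\[
Z_{kl}=z_{kl}X_{ke}X_{el},\qquad z_{kl}=\varepsilon_{ke}\chi_{el}-\chi_{ke}\varepsilon_{el}=-z_{lk}.
\]
Explicitly, $z_{13}=\kappa$, $z_{21}=-\chi_{12}$ and $z_{32}=\chi_{23}$. Moreover,
\[
q(X)_{lk}=\bigl(q_1+q_2(d_k+d_l)\bigr)X_{lk}+q_2X_{le}X_{ek}.
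\]
In $g_\xi=\sum q(X)_{lk}Z_{kl}$, the contributions of the last term cancel between $(k,l)$ and $(l,k)$. What remains is
\begin{align*}
g_\xi&=w\Bigl(2\kappa q_1+q_2\bigl(\kappa(d_1+d_3)-\chi_{12}(d_1+d_2)+\chi_{23}(d_2+d_3)\bigr)\Bigr)\\
&=\kappa w\bigl(2q_1+q_2(T+d_3)\bigr)+\tfrac12q_2\chi_{12}\,\dot w .
\end{align*}

Let $\nu$ be any of the three eigenvalues. Let $X_*\in\mathcal O_3$ have $d_3=\nu$, and have the value at $t=0$ of \eqref{eq:soliton}, for the other two eigenvalues, as its upper left $2\times2$ block. Its other entries are zero. For $X\in\mathcal O_3$ near $X_*$, the function $\tau_1$ has exactly one zero $t_X$ inside the small circle of $\ell_*$. This zero is simple, and $\tau_2$ has no zero there. The term with $\dot w$ has zero period. So \eqref{eq:w} gives
\[
\rho_\xi(X,\ell_*)=4\pi\ii\,\kappa\,w(X)\,
\frac{e^{2Tt}\bigl(2q_1+q_2(T+d_3(t))\bigr)}{\dot\tau_1(t)\,\tau_2(t)}\bigg|_{t=t_X}.
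\]
This function is constant near $X_*$. Since $w(X_*)=0$, the constant is zero.

On the other hand, $w$ does not vanish identically on the connected complex manifold $\mathcal O_3$. Indeed, a matrix with $X_{12}=X_{23}=X_{31}=1$ and all other off-diagonal entries zero has $w=1$ and characteristic polynomial $\prod(z-d_k)-1$, and the $d_k$ can be chosen to put it in $\mathcal O_3$. Thus $w\ne0$ on a dense subset of $\mathcal O_3$. Letting $X\to X_*$ within this subset, we obtain
\[
\kappa\bigl(2q_1+q_2(T+\nu)\bigr)=0 .
\]
This holds for three distinct values of $\nu$, and $(q_1,q_2)\ne(0,0)$. Hence $\kappa=0$, which is \eqref{eq:second}.

Finally, let $n\ge4$. The triples $(1,2,c)$ give $\xi_3=\dots=\xi_n$. The triples $(1,3,4)$ and $(2,3,4)$ then give $\xi_1=\xi_2=\xi_3$.\qed

\section{Appendix III: Sharpness and limiting cases}

\subsection*{The bound in Theorem~\ref{thm:bracket}}
For $n=2$, let $\{A,C\}=[[\psi,A],[\psi,C]]$, with ordinary commutators. Its values commute with $\psi$. This is clear for diagonal $\psi$, and follows in general by conjugation and density over $\C$. So it is a two-step nilpotent Lie bracket, and $\{\alpha(A),\beta(C)\}$ is a polynomial BiHom-Lie bracket. For a diagonal non-scalar $\psi$ the bracket $\{\cdot,\cdot\}$ is nonzero, and both $I_2$ and $\psi$ are central for it. It is therefore not of the form $APC-CPA$.

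\subsection*{The bounds in Theorems~\ref{thm:iso} and~\ref{thm:main}}
For $n=2$, take $\psi=\diag(r,1)$, $\phi=\psi^2$ and $P=I_2$. Then $\beta(L)-L=(r-r^{-1})\,\alpha(B(L))$. Hence \eqref{eq:bt} becomes $\dot L=[\alpha(B(L)),L]$, which is isospectral for all $r>0$.

For $n=3$, take $\psi=\phi=\diag(r,1,r^{-1})$ and $P=I_3$. Put $\beta_{ab}=\phi_a/\phi_b$, and
\[
K=\sum_{a,b}\frac{2L_{ab}L_{ba}}{\beta_{ab}+\beta_{ba}},\qquad
\gamma_{ab}=\frac{\beta_{ab}-\beta_{ba}}{\beta_{ab}+\beta_{ba}}.
\]
With $F=[B(L),L]$ we have $\dot L_{ab}=\beta_{ab}F_{ab}$. By \eqref{eq:3x3},
\[
\dot K=2\tr(LF)+2\sum_{a<b}\gamma_{ab}(F_{ab}L_{ba}-F_{ba}L_{ab})=4w(\gamma_{23}-\gamma_{12})=0 .
\]
Thus Theorem~\ref{thm:main}(2) fails for $n=3$, in exactly the direction that \eqref{eq:second} permits.

\subsection*{Large deformations}
If $\phi^2$ is scalar, then $\beta^2=\mathrm{id}$, and \eqref{eq:X} gives
\[
\frac d{dt}\tr\bigl(X\beta(X)\bigr)=2\tr\bigl(\dot X\beta(X)\bigr)=0.
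\]
So there is a nondegenerate quadratic first integral. This applies to the equation of \cite{X}, and to the rotation family at $\theta=\pi$. The smallness assumption in Theorem~\ref{thm:main} therefore cannot be dropped, and the exceptional set in Corollary~\ref{cor:family} can contain values at which $\phi(s)$ is not scalar. We do not determine this countable set.

\subsection*{Poles and invariant subspaces}
Theorem~\ref{thm:main} concerns integrals on the whole of $\gl(V)$ that are analytic at the origin, and both conditions matter. Let $\psi=\phi$ be diagonal and $P=I_n$. If $\psi_1=\psi_n$, then $L_{1n}/L_{n1}$ is a rational first integral. If $\psi_k=r^{-k}$, then the tridiagonal matrices form an invariant subspace. On it, $d_k=L_{kk}$ and $u_k=L_{k,k+1}L_{k+1,k}$ satisfy
\[
\dot d_k=2(u_k-u_{k-1}),\qquad \dot u_k=(r+r^{-1})\,u_k(d_{k+1}-d_k),
\]
with $u_0=u_n=0$, which is a rescaled Toda lattice. For $n\ge4$ and $r\neq1$ close to $1$, Theorem~\ref{thm:main} shows that, apart from functions of the trace, none of its integrals extends to an analytic first integral on $\gl(V)$.

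\begin{thebibliography}{99}

\bibitem{D} B. Dali, \emph{Linear family of Lie brackets on the space of matrices $Mat(n\times m,\mathbb K)$ and Ado's theorem}, arXiv:0807.1851.

\bibitem{F} H. Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B \textbf{9} (1974), 1924--1925.

\bibitem{GLSWZ} B. Gai, C. Li, J. Sun, S. Wang and H. Zhu, \emph{BiHom-Lie brackets and the Toda equation}, arXiv:2512.15523.

\bibitem{GMMP} G. Graziani, A. Makhlouf, C. Menini and F. Panaite, \emph{BiHom-associative algebras, BiHom-Lie algebras and BiHom-bialgebras}, SIGMA \textbf{11} (2015), 086.

\bibitem{HLS} J. T. Hartwig, D. Larsson and S. D. Silvestrov, \emph{Deformations of Lie algebras using $\sigma$-derivations}, J. Algebra \textbf{295} (2006), 314--361.

\bibitem{KY} Y. Kodama and J. Ye, \emph{Iso-spectral deformations of general matrix and their reductions on Lie algebras}, Comm. Math. Phys. \textbf{178} (1996), 765--788.

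\bibitem{K} V. V. Kozlov, \emph{Nonexistence of single-valued integrals and branching of solutions in rigid body dynamics}, Prikl. Mat. Mekh. \textbf{42} (1978), 400--406.

\bibitem{MY} S. Motonaga and K. Yagasaki, \emph{Persistence of periodic and homoclinic orbits, first integrals and commutative vector fields in dynamical systems}, arXiv:2108.08026.

\bibitem{SX} Y. Sheng and Z. Xiong, \emph{On Hom-Lie algebras}, Linear Multilinear Algebra \textbf{63} (2015), 2379--2395.

\bibitem{Sy} W. W. Symes, \emph{The QR algorithm and scattering for the finite nonperiodic Toda lattice}, Physica D \textbf{4} (1982), 275--280.

\bibitem{W} J. H. Wilkinson, \emph{The Algebraic Eigenvalue Problem}, Clarendon Press, Oxford, 1965.

\bibitem{X} Z. Xiong, \emph{Hom-Lie groups of a class of Hom-Lie algebra}, arXiv:1810.07881.

\bibitem{Y} K. Yagasaki, \emph{Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits}, arXiv:2106.04930.

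\bibitem{Yau} D. Yau, \emph{Hom-algebras and homology}, J. Lie Theory \textbf{19} (2009), 409--421.

\bibitem{Z} S. L. Ziglin, \emph{Splitting of the separatrices and the nonexistence of first integrals in systems of differential equations of Hamiltonian type with two degrees of freedom}, Math. USSR-Izv. \textbf{31} (1988), 407--421.

\end{thebibliography}

\end{document}
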